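\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathcal M}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Indistinguishability of infinite paths\\ beyond amenability and beyond ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Alami, Pete and Tim\'ar proved that the infinite paths of the loop $O(n)$ model on an amenable Cayley graph are indistinguishable, and asked about nonamenable graphs. We show that on every Cayley graph without cut vertices, in particular on every one-ended one, indistinguishability holds for all tail-trivial invariant Gibbs measures. If the graph is also cubic, it holds for all invariant Gibbs measures. Counterexamples show that none of these hypotheses can be dropped. The main tool is a deterministic rerouting statement, proved with disjoint paths and perfect matchings.

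We also strengthen their theorem on the interchange process: on every Cayley graph, the environment seen along an infinite cycle is not only ergodic, but a K-system.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Let $G=(V,E)$ be a Cayley graph of an infinite, finitely generated group $\Gamma$, and consider a random subgraph of $G$ with a $\Gamma$-invariant law. A {\bf component property} is a measurable, translation-invariant property of a cluster, which may also refer to the configuration around that cluster. The infinite clusters are {\bf indistinguishable} if, for each component property, almost surely either all of them have it or none does. Lyons and Schramm \cite{LS} introduced this notion and established it for insertion tolerant percolation. It was later proved for uniform spanning forests \cite{HN,Timar} and for a large family of coalescing models \cite{BKh}.

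El Alami, Pete and Tim\'ar \cite{EPT} developed a method that works when the clusters are bi-infinite paths. They showed that one ray of a path determines its component properties. Hence two paths cannot be told apart if some finite change of the configuration {\bf grafts} a ray of one onto a ray of the other. They applied this to the interchange process on all Cayley graphs, and to the loop $O(n)$ model on amenable ones. We improve both results.

We start with the {\bf loop $O(n)$ model}; see \cite{PS} for background. Its configurations are the subgraphs with all degrees $0$ or $2$, weighted by $x$ for each edge and by $n$ for each loop. Throughout, $n,x>0$. By a {\bf loop $O(n)$ measure} we mean either a Gibbs measure or a limit point of finite-volume measures with arbitrary boundary conditions. The proof of \cite[Theorem 1.2]{EPT} finds a graft by using that an invariant forest in an amenable graph cannot branch, and the nonamenable case is posed there as an open problem.

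The answer depends on two obstructions: cut vertices of the graph, and frozen vertices of the configuration. A vertex is {\bf frozen} if it is covered by every loop configuration that differs from the given one in finitely many edges.

\begin{theorem}\label{t.loop}
Let $G$ be a Cayley graph without cut vertices, and let $\mu$ be an invariant loop $O(n)$ measure on $G$. The infinite paths are indistinguishable in each of the following cases:
\begin{enumerate}
\item[(i)] almost surely no vertex is frozen;
\item[(ii)] $\mu$ is tail trivial;
\item[(iii)] $G$ is cubic;
\item[(iv)] $G$ is amenable.
\end{enumerate}
\end{theorem}

A one-ended Cayley graph has no cut vertex. Thus (ii) covers every invariant pure state on every Cayley graph of every one-ended group. Case (iv) is the theorem of \cite{EPT}, since the line is the only amenable Cayley graph with a cut vertex. We reprove it by showing that it is a special case of (i), as is (iii).

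The nonamenable cases are not vacuous. For instance, colour the faces of the cubic tiling of the hyperbolic plane by octagons using fair coins. The interfaces form an invariant Gibbs measure with $n=x=1$. Some of them are infinite, because both colours percolate \cite{HP}.

The unrestricted extension of \cite[Theorem 1.2]{EPT} to nonamenable graphs is false, and the hypotheses above are needed.

\begin{theorem}\label{t.counter}
In each of the following situations there is an invariant Gibbs measure whose infinite paths are distinguishable, even by a property invariant under all automorphisms of the graph.
\begin{enumerate}
\item[(a)] For every $d\ge4$, on a one-ended planar Cayley graph of degree $d$, for all $n$ and $x$.
\item[(b)] On every cubic Cayley graph that has a cut vertex, for all $n$ and $x$.
\item[(c)] On a Cayley graph of $(\Z\times\Z_3)*(\Z\times\Z_4)$, for $n=1$ and all small $x$. Here the measure is tail trivial, and it is the limit of finite-volume measures with a fixed deterministic boundary condition.
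\end{enumerate}
\end{theorem}

For cubic Cayley graphs, the classical setting of the model, the classification is therefore complete: all invariant Gibbs measures have indistinguishable infinite paths if and only if there is no cut vertex.

Our second model is the {\bf interchange process}. The edges carry independent rate one Poisson clocks $\eta=(\eta_e)$ on $[0,\beta]$, and each ring exchanges the particles at the two ends of the edge. Let $\pi$ be the resulting permutation of $V$. On $\Z^d$ it has infinite cycles for large $\beta$, by \cite{ES} for $d\ge5$ and by \cite{Klippel} for $d\ge3$. Let $o$ be the identity of $\Gamma$, and let
\begin{equation}\label{e.shift}
\Theta\eta:=\pi(o)^{-1}\eta
\end{equation}
be the environment seen from the next vertex on the cycle of $o$. Theorem 1.1 of \cite{EPT} says exactly that $\Theta$ is ergodic on the event that this cycle is infinite. Recall that a {\bf K-automorphism} is an invertible probability preserving map all of whose nontrivial factors have positive entropy.

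\begin{theorem}\label{t.K}
Consider the interchange process on any Cayley graph, at any time $\beta$ at which infinite cycles occur. Conditionally on the cycle of $o$ being infinite, $\Theta$ is a K-automorphism.
\end{theorem}

In particular, the sequence of jumps along an infinite cycle is mixing of all orders, and the infinite cycles of $\pi^k$ are indistinguishable for every $k\ge1$. The same holds for every ergodic invariant permutation that tolerates transpositions; see Proposition~\ref{p.K}.

The main new tool is Proposition~\ref{p.reroute}, which is deterministic. Roughly, it says that if a cycle of $G$ has no frozen vertex, then the infinite paths using its edges are related by grafts. Its proof uses Menger's theorem, Gallai's encoding of disjoint paths by matchings \cite{Gallai}, and a defect moved around the cycle as in the worm algorithm \cite{PSv}. Flipping cycles in cubic graphs is the XOR trick of \cite{CGHP}. For Theorem~\ref{t.K} we combine the surgery of \cite{EPT} with a Hopf argument for the Pinsker factor. The link between that factor and asymptotic orbits is classical; see \cite{BHR}.

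Two questions remain open. We do not know whether $\Theta$ is Bernoulli. Also, on one-ended nonamenable graphs of degree at least four, we do not know whether an invariant limit point with empty boundary conditions can have distinguishable paths. Such a measure would have frozen vertices and a nontrivial tail.

\medskip

Section~\ref{s.general} contains the definitions and the general tools. The three theorems are proved in Section~\ref{s.appl}.

\section{Definitions and general lemmas}\label{s.general}

\subsection{Definitions}

We take $V=\Gamma$, with edges $\{g,gs\}$ for $s$ in a finite symmetric generating set $S$, and $\Gamma$ acts by left multiplication. A function of a configuration is {\bf local} if it depends on finitely many coordinates.

A {\bf loop configuration} is a set $\omega\subseteq E$ in which every vertex has degree $0$ (it is {\bf vacant}) or $2$ (it is {\bf covered}). Its components, not counting vacant vertices, are finite loops and bi-infinite paths. We call the latter {\bf infinite paths}. A {\bf modification} of $\omega$ is a loop configuration $\omega'$ with $\omega\sd\omega'$ finite. Thus a vertex is frozen if it is vacant in no modification. Frozen vertices lie on infinite paths, since a finite loop can be erased.

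For a finite $F\subset E$ and a loop configuration $\xi$, the measure $\P^{\xi,F}_{n,x}$ lives on the loop configurations that agree with $\xi$ outside $F$. It gives $\omega$ a weight proportional to $x^{|\omega\cap F|}n^{l(\omega)}$, where $l(\omega)$ counts the components that meet an endpoint of an edge of $F$. A {\bf Gibbs measure} has these measures as its conditional laws. A {\bf limit point} is a weak limit of measures $\P^{\xi_k,F_k}_{n,x}$ with $F_k\uparrow E$.

Flipping a finite edge set $D$ changes the weights by a factor of at most some $c_D<\infty$, whenever the result is a loop configuration. So a loop $O(n)$ measure satisfies $\mu(\omega\sd D\in B)\le c_D\,\mu(B)$, first for local sets $B$ of loop configurations and then for all Borel ones. Taking a union over $D$ gives the only property of $\mu$ that our positive results use besides invariance:
\begin{equation}\label{e.null}
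\text{if $\mu(B)=0$, then $\mu$-almost every $\omega$ has no modification in $B$.}
\end{equation}

Formally, a component property is a Borel set $\A$ of pairs $(\omega,v)$ that is invariant under the diagonal action of $\Gamma$ and under moving $v$ in its component. The {\bf type} of a path records whether it has $\A$.

Fix $\omega$, and suppose that each infinite path of each modification of $\omega$ is coloured red or blue. The colouring is {\bf consistent} if any two of these paths that share a ray have the same colour. The following is the two-ended case of the grafting principle of \cite{EPT}. We include the short proof.

\begin{lemma}\label{l.ray}
Let $\mu$ be an invariant loop $O(n)$ measure and $\A$ a component property. For $\mu$-almost every $\omega$, the colouring by types is consistent. Moreover, almost surely, an infinite path with a frozen vertex has infinitely many in both directions.
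\end{lemma}

The next two statements hold on every connected, locally finite graph $G$, for every loop configuration $\omega$.

\begin{proposition}[Rerouting]\label{p.reroute}
Take a consistent colouring, and let $R$ be the set of edges that lie on a red path of some modification of $\omega$.
\begin{enumerate}
\item[(a)] Blue paths contain no edge of $R$. Each finite loop of each modification has all or none of its edges in $R$.
\item[(b)] Each cycle of $G$ without frozen vertices has all or none of its edges in $R$.
\item[(c)] A vertex that lies on a red path in one modification and on a blue path in another is not frozen.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l.frozen}
Let $\gamma$ be a cycle of $G$ that contains both edges of $\omega$ at a frozen vertex $v$. Then $\gamma$ has a frozen vertex at which neither of the two edges of $\gamma$ belongs to $\omega$.
\end{lemma}

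Finally, let $\eta$ be an invariant labelling of the vertices or edges of a Cayley graph by elements of a standard Borel space, with law $\P$. Let $\pi=\pi_\eta$ be a permutation of $V$ that depends measurably and equivariantly on $\eta$. Write $\tau_{uv}$ for the transposition of $u$ and $v$. We call $(\eta,\pi)$ {\bf transposition tolerant} if, for all $u\ne v$, one can couple $\eta$ with a labelling $\eta'$ such that:
\begin{itemize}
\item the law of $\eta'$ is absolutely continuous with respect to $\P$;
\item almost surely, $\eta$ and $\eta'$ differ in finitely many coordinates and $\pi_{\eta'}=\tau_{uv}\circ\pi_\eta$.
\end{itemize}
The map $\Theta$ of \eqref{e.shift} is a bijection and is piecewise a translation, so it preserves $\P$. It also preserves the event $\Omega_\infty$ that the cycle of $o$ is infinite.

\begin{proposition}\label{p.K}
If $\P$ is ergodic, $(\eta,\pi)$ is transposition tolerant and $\P(\Omega_\infty)>0$, then $\Theta$ is a K-automorphism of $(\Omega_\infty,\P(\,\cdot\mid\Omega_\infty))$.
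\end{proposition}

\subsection{Proofs of the key general tools}

\begin{proof}[Proof of Lemma~\ref{l.ray}]
Consider the pairs $(\omega,s)$ with $s\in S$ and $\{o,s\}$ on an infinite path, under the product of $\mu$ and counting measure. Move the root one step along the path in direction $s$, and translate it back to $o$. This map is a bijection and is piecewise a translation, so it preserves the measure. Poincar\'e recurrence gives the second assertion.

Put $f(\omega)=\mathbf 1_\A(\omega,o)$, an invariant function for this map. Choose bounded local functions $f_k$ with $\sum_k\E|f_k-f|<\infty$. Birkhoff averaging contracts $L^1$ and fixes $f$, so the Birkhoff limits of $f_k$ tend to $f$ almost everywhere. Hence, almost surely, every ray $(v_i)_{i\ge0}$ of $\omega$ satisfies
\[
\mathbf 1_\A(\omega,v_0)=\lim_{k\to\infty}\lim_{N\to\infty}\frac1N\sum_{i<N}f_k(v_i^{-1}\omega).
\]
By \eqref{e.null}, this holds almost surely in all modifications of $\omega$ at once. The right side is unaffected by changing finitely many edges of $\omega$, which proves consistency.
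\end{proof}

We next reduce questions about modifications to finite graphs. Let $H$ be a finite graph with a set $T$ of $2k$ vertices, called {\bf terminals}. A {\bf linkage} is a family of $k$ vertex-disjoint paths whose set of endpoints is $T$.

Given $\omega$ and a finite $W\subset V$, enlarge $W$ as follows. Add every finite loop of $\omega$ that meets $W$. For every infinite path that meets $W$, add a segment with at least one edge that contains all its vertices in $W$. Let $H$ be the graph induced on the enlarged set, and let $T$ consist of the endpoints of these segments. We call $H$ a {\bf window} around $W$. It has two properties.
\begin{itemize}
\item If $\omega'$ is a modification and all edges of $\omega\sd\omega'$ have both endpoints in $W$, then the infinite paths of $\omega'$ induce a linkage of $H$.
\item Every linkage of $H$, together with the edges of $\omega$ not in $H$, is a modification of $\omega$.
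\end{itemize}
Given a consistent colouring, give each terminal the colour of the ray that leaves $H$ there. Then no linkage joins a red terminal to a blue one.

\begin{lemma}\label{l.menger}
Let $T=T_1\sqcup T_2$, and suppose that no linkage of $H$ joins a terminal of $T_1$ to one of $T_2$. Let $P$ be a path of some linkage, with ends in $T_1$. Let $Q$ be a path of some other linkage, with ends in $T_2$. Then $P$ and $Q$ have at most one common vertex.
\end{lemma}

\begin{proof}
The two linkages define two pairings of $T$, and the union of two pairings is bipartite. So there is $A\subset T$ that contains exactly one end of each path of either linkage. In particular $|A|=k$ and $|A\cap T_1|=|T_1|/2$. Let $a$ be the end of $P$ outside $A$, let $b$ be the end of $Q$ in $A$, and put $A'=(A\cup\{a\})\setminus\{b\}$.

Any $k$ disjoint paths from $A'$ to $T\setminus A'$ would form a linkage. Since $|A'\cap T_1|>|T_1|/2$, one of them would join $T_1$ to $T_2$. By Menger's theorem there is therefore a set $X$ of at most $k-1$ vertices that meets every path from $A'$ to $T\setminus A'$.

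In each of the two linkages, the $k-2$ paths that end neither at $a$ nor at $b$ join $A'$ to $T\setminus A'$, so they meet $X$. Hence each of $P$ and $Q$ has at most one vertex in $X$. Both ends of $P$ are in $A'$, and both ends of $Q$ are outside $A'$. From a common vertex not in $X$, we could thus reach $A'$ along $P$ and $T\setminus A'$ along $Q$ without meeting $X$, which is impossible. So $P\cap Q\subseteq P\cap X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.reroute}]
{\it Part (a).} A red path of one modification and a blue path of another cannot share an edge, by Lemma~\ref{l.menger} in a large window. So blue paths contain no edge of $R$.

Now suppose that a finite loop $K$ of a modification $\omega_1$ contains an edge $f=uw\notin R$, and also an edge $e$ that lies on a red path of a modification $\omega_2$. Take a window $H$ around a set containing $K$ and the endpoints of $\omega\sd\omega_1$ and $\omega\sd\omega_2$. Subdivide $f$ into the path $u\,u_1w_1w$, and declare $u_1,w_1$ to be new terminals. Let $T_1$ consist of the red terminals and $T_2$ of all the others.

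The subdivided graph has two linkages. The first consists of the linkage of $\omega_1$ and the path from $u_1$ to $w_1$ that runs around $K$. The second comes from the linkage of $\omega_2$. If that linkage uses $f$, it does so on a blue path, and we cut this path by deleting $u_1w_1$. Otherwise we add the one-edge path $u_1w_1$.

The edge $e$ lies on a path with ends in $T_2$ in the first linkage, and on a path with ends in $T_1$ in the second. By Lemma~\ref{l.menger}, some linkage of the subdivided graph joins $T_1$ to $T_2$. If $u_1$ and $w_1$ are ends of the same path of it, discard that path. Otherwise join their two paths through $f$. We get a linkage of $H$ in which either a red terminal is joined to a blue one, or $f$ lies on a red path. Both are impossible.

\medskip
{\it Matchings.} Following Gallai \cite{Gallai}, define a graph $\widehat G$ with two vertices $v',v''$ for each $v\in V$. Its edges are the edges $v'v''$ and, for each $uv\in E$, the four {\bf lifts} of $uv$, which join $\{u',u''\}$ to $\{v',v''\}$. A perfect matching of $\widehat G$ projects to a loop configuration, consisting of the edges that have exactly one lift in the matching. Conversely, a loop configuration lifts to a perfect matching: use $v'v''$ at each vacant vertex $v$, and at each covered vertex assign one of its two edges to $v'$ and the other to $v''$.

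Fix a lift of $\omega$, and let $\M$ be the set of perfect matchings that differ from it in finitely many edges. Members of $\M$ project to modifications, and every modification has a lift in $\M$.

Fix $z\in V$. For an edge $e$ of $G$, let $\sigma(e)\in\Z_2$ be $1$ if $e\in R$ and $e$ is incident to $z$, and $0$ otherwise. Give the lifts of $e$ the same value, put $\sigma(v'v'')=0$, and extend $\sigma$ additively to edge sets. By (a), each modification has $0$ or $2$ edges of $R$ at $z$. So $\sigma(M)=0$ for all $M\in\M$. Switching a matching along an alternating cycle, we conclude that
\begin{equation}\label{e.alt}
\sigma(Z)=0\quad\text{for every cycle $Z$ that alternates with respect to some $M\in\M$.}
\end{equation}

{\it Part (b).} Let $\gamma=v_0v_1\cdots v_{\ell-1}v_0$ have no frozen vertex. We construct matchings $M_0,\dots,M_{\ell-1}$, each differing from the lift of $\omega$ in finitely many edges, such that
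\[
M_j\text{ misses exactly }v_0'\text{ and }v_j'',\qquad \sigma(M_j)=\sum_{i<j}\sigma(v_iv_{i+1}).
\]
Since $v_0$ is not frozen, some member of $\M$ contains $v_0'v_0''$. Delete this edge to get $M_0$.

Given $M_j$ with $j\le\ell-2$, write $u=v_j$ and $w=v_{j+1}$. Since $w$ is not frozen, some $N\in\M$ contains $w'w''$. The finite set $M_j\sd N$ consists of alternating cycles and one alternating path $\Pi$ from $u''$ to $v_0'$. The first and last edges of $\Pi$ are in $N$.

Suppose that $w'w''\notin\Pi$. Then $w'w''$ lies in $M_j$ or on one of the cycles. In the latter case switch $M_j$ along that cycle, which keeps $\sigma(M_j)$ by \eqref{e.alt}. Now replace $w'w''$ by $u''w'$. The result is a valid $M_{j+1}$.

Suppose that $w'w''\in\Pi$. Exchanging $w'$ and $w''$ in both matchings if necessary, we may assume that $\Pi$ reaches $w''$ first. Let $\Pi_0$ be its part from $u''$ to $w''$. It begins with an edge of $N$ and ends with an edge of $M_j$. Together with $w''w'$ and $w'u''$ it forms a cycle that alternates with respect to $N$. By \eqref{e.alt}, $\sigma(\Pi_0)=\sigma(uw)$. So $M_{j+1}=M_j\sd\Pi_0$ is valid.

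Finally, adding the edge $v_{\ell-1}''v_0'$ to $M_{\ell-1}$ gives a member of $\M$. Hence $\sigma(\gamma)=0$, that is, $\gamma$ has an even number of edges of $R$ at $z$. As $z$ was arbitrary, (b) follows.

\medskip
{\it Part (c).} Let $M_1,M_2\in\M$ lift modifications in which $v$ is on a red and on a blue path, respectively, and take $z=v$. Both edges of $M_1$ at $v',v''$ have $\sigma=1$. By (a), both edges of $M_2$ there have $\sigma=0$. By \eqref{e.alt}, the cycle of $M_1\sd M_2$ through $v'$ must also pass through $v''$. Let $\Pi$ be its arc from $v'$ to $v''$ that starts with an edge of $M_1$.

Suppose that $\Pi$ ends with an edge $yv''$ of $M_2$. Then $y$ is not the partner of $v'$ in $M_1$, because $\sigma(yv')=\sigma(yv'')=0$. Replacing $yv''$ by $yv'$ turns $\Pi$ into an $M_1$-alternating cycle with $\sigma=1$, contrary to \eqref{e.alt}. So $\Pi$ ends with an edge of $M_1$, and $\Pi\cup\{v'v''\}$ is an $M_1$-alternating cycle. Switching along it makes $v$ vacant.
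\end{proof}

For the next proof we use Gallai's theorem \cite{Gallai}; see also \cite[Section 73.1]{Schrijver}. In a finite graph $H$, the largest number of vertex-disjoint paths joining two distinct vertices of a set $T$ is
\[
\min_{X\subseteq V(H)}\Big(|X|+\sum_K\big\lfloor|K\cap T|/2\big\rfloor\Big),
\]
where $K$ runs over the components of $H-X$.

\begin{proof}[Proof of Lemma~\ref{l.frozen}]
Take a window $H$ containing $\gamma$, so large that every non-frozen vertex of $\gamma$ is avoided by some linkage. Let $|T|=2k$. No linkage avoids $v$. Applying Gallai's theorem to $H-v$ and then adding $v$ to the set obtained, we get $X\ni v$ with
\[
|X|+\sum_K\big\lfloor|K\cap T|/2\big\rfloor\le k,
\]
where $K$ runs over the components of $H-X$.

In any linkage, at most $|X|$ paths meet $X$, and at most $\lfloor|K\cap T|/2\rfloor$ paths lie inside $K$. There are $k$ paths, so all these bounds are attained. Thus every vertex of $X$ lies on a path of the linkage, and no path has two vertices in $X$. Also, each $K$ has at most one terminal that is not the end of a path inside $K$. A path that enters $K$ from $X$ must end at such a terminal. So at most one edge of the linkage joins $X$ to $K$.

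In particular, all vertices of $X\cap\gamma$ are frozen. Let $r$ be their number, and consider the linkage of $\omega$. The graph $\gamma-X$ consists of at most $r$ arcs, each inside one component $K$. Of the two edges of $\gamma$ that join an arc to $X$, at most one is in $\omega$. No edge of $\omega$ joins two vertices of $X$. So the degrees in $\gamma\cap\omega$ of the vertices of $X\cap\gamma$ add up to at most $r$. The vertex $v$ has degree $2$, so another has degree $0$.
\end{proof}

For the last tool we need two classical facts about an invertible probability preserving map $\Theta$; see \cite{RS} and \cite[Chapter 18]{Glasner}. First, for every finite-valued function $\varphi$, the tail $\sigma$-algebras of $(\varphi\circ\Theta^k)_{k\ge0}$ and $(\varphi\circ\Theta^{-k})_{k\ge0}$ coincide modulo null sets. Second, suppose that these tails are trivial along a sequence of functions $\varphi$ whose partitions increase and generate the $\sigma$-algebra. Then $\Theta$ is a K-automorphism.

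\begin{proof}[Proof of Proposition~\ref{p.K}]
It suffices to show that, for each finite-valued local $\varphi$, every event $B\subseteq\Omega_\infty$ in the tail of $(\varphi\circ\Theta^k)_{k\ge0}$ is trivial. For $v$ on an infinite cycle, put
\[
F(\eta,v)=\mathbf 1_B(v^{-1}\eta),\qquad \varphi_k(\eta,v)=\varphi\big((\pi_\eta^k(v))^{-1}\eta\big).
\]
By the first fact, there are measurable functions $F^+$ of $(\varphi_k)_{k\ge0}$ and $F^-$ of $(\varphi_{-k})_{k\ge0}$ such that almost surely $F=F^+=F^-$ at all such $v$. Taking a limit superior of versions, we may choose them so that they never change when finitely many terms of the sequence are changed.

Fix $u\ne v$, and couple $\eta'$ with $\eta$ as in the definition of transposition tolerance. By absolute continuity, $F=F^+=F^-$ holds almost surely for $\eta'$ too. Write $\pi=\pi_\eta$ and $\pi'=\tau_{uv}\circ\pi$. Work on the event that $u$ and $v$ lie on infinite cycles of $\pi$, possibly the same one, and that $u\notin\{\pi^k(v):k\ge1\}$. Then
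\[
(\pi')^k(v)=\pi^k(v),\qquad(\pi')^{-k}(v)=\pi^{-k}(u)\qquad\text{for all }k\ge1.
\]
Both sequences leave every finite set, $\varphi$ is local, and $\eta'$ agrees with $\eta$ outside a finite set. So $\varphi_k(\eta',v)=\varphi_k(\eta,v)$ and $\varphi_{-k}(\eta',v)=\varphi_{-k}(\eta,u)$ for all large $k$. Therefore
\[
F(\eta,v)=F^+(\eta,v)=F^+(\eta',v)=F^-(\eta',v)=F^-(\eta,u)=F(\eta,u).
\]
Any two distinct vertices on infinite cycles satisfy our condition in at least one order. Hence $F(\eta,\cdot)$ is almost surely constant on the union of the infinite cycles. The constant is a $\Gamma$-invariant function of $\eta$, so it is deterministic by ergodicity. Thus $B$ is trivial.
\end{proof}

\section{Applications}\label{s.appl}

\subsection{The loop $O(n)$ model}

\begin{proof}[Proof of Theorem~\ref{t.loop}]
Fix a component property, and colour a path red if it has the property and blue otherwise. By Lemma~\ref{l.ray}, the colouring is almost surely consistent.

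\medskip
{\it Case (i).} Since $G$ has no cut vertex, any two edges lie on a common cycle. By Proposition~\ref{p.reroute}(b), $R$ is empty or equal to $E$. By part (a), red and blue paths cannot coexist.

\medskip
{\it Case (ii).} The event that $v$ lies on a red path of some modification is invariant under modifications. It is therefore the trace on loop configurations of a tail event, namely the set of all finite changes of its elements. So its probability is $0$ or $1$, and it does not depend on $v$. The same holds for blue. If the two colours coexisted with positive probability, then almost surely both events would hold at every vertex. By Proposition~\ref{p.reroute}(c), no vertex would be frozen, and case (i) would give a contradiction.

\medskip
{\it Case (iii).} Let $v$ be covered. Since $G-v$ is connected, the two edges of $\omega$ at $v$ lie on a cycle $\gamma$. All degrees in $\omega\sd\gamma$ are even and at most $3$, so it is a modification, and $v$ is vacant in it. Thus (i) applies.

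\medskip
{\it Case (iv).} We show that (i) applies, using an auxiliary forest as in \cite{EPT}. Suppose that frozen vertices exist with positive probability. Call an infinite path {\bf rigid} if it contains one.

There cannot be exactly one rigid path $P$. Indeed, let $v\in P$ be frozen. Some path in $G-v$ joins the two halves of $P-v$ and has no inner vertex on $P$. With a segment of $P$, it forms a cycle that contradicts Lemma~\ref{l.frozen}.

So, with positive probability, there is a {\bf connector}: a path in $G$ whose ends lie on two different rigid paths and whose inner vertices lie on none. Define its {\bf halo} by adding, at each end, the segments of the rigid path that lead to the next frozen vertex in either direction. Halos are finite by Lemma~\ref{l.ray}. Fix $r$ such that halos of diameter at most $r$ occur with positive probability, and give the corresponding connectors independent uniform labels. Keep such a connector if its label is smaller than that of every other one whose halo meets its own. The kept connectors form an invariant family with disjoint halos, which is nonempty with positive probability.

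Let $Y$ be the union of the rigid paths and the kept connectors. A cycle in $Y$ would alternate between connectors and segments of rigid paths. Each segment would have a frozen vertex in its interior, because the halos are disjoint. Each frozen vertex of the cycle would lie on one of the segments. This contradicts Lemma~\ref{l.frozen}, so $Y$ is an invariant forest.

Removing an end of a kept connector splits its tree into three infinite parts. In a forest, the number of such vertices in a finite set is at most the number of edges leaving that set. On an amenable Cayley graph they therefore occur with probability zero, by the argument of Burton and Keane \cite{BK}. This is a contradiction.
\end{proof}

\subsection{Distinguishable paths}

\begin{proof}[Proof of Theorem~\ref{t.counter}(a)]
With indices modulo $d$, let
\[
\Gamma=\big\langle s_1,\dots,s_d\ \big|\ s_i^2,\ (s_is_{i+1})^{10}\big\rangle .
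\]
Its Cayley graph is the one-ended graph of the tiling of the hyperbolic plane by $20$-gons, $d$ at each vertex. The faces are the cosets of the subgroups $\langle s_i,s_{i+1}\rangle$.

Put $(a_1,a_2,a_3,a_4)=(0,1,0,4)$, and let $a_5,\dots,a_d$ be alternately $2$ and $3$. The rule $t\cdot s_i=a_i-t$ defines a right action of $\Gamma$ on $\Z_5$, in which each $s_is_{i+1}$ is a nonzero translation. Put
\[
I(0)=\{1,3\},\quad I(1)=\{1,4\},\quad I(2)=\{2,3\},\quad I(3)=\{3,4\},\quad I(4)=\{1,2\}.
\]
One checks that $i\in I(t)$ if and only if $i\in I(a_i-t)$. Also, each pair $\{i,i+1\}$ is disjoint from at least one $I(t)$. For $t\in\Z_5$, give the vertex $g$ the label $t\cdot g$, and let
\[
\omega_t=\big\{\{g,gs_i\}:\ i\in I(t\cdot g)\big\}.
\]
This is a loop configuration covering every vertex. The group permutes the five $\omega_t$ transitively, so the uniform measure $\mu$ on them is invariant and ergodic.

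We claim that $\omega_t$ has no modification other than itself. Otherwise let $D$ be the difference. Each vertex has even degree in $D$, and at least as many edges in $D\cap\omega_t$ as in $D\setminus\omega_t$. Pair up the edges of $D$ at each vertex so that every pair contains an edge of $\omega_t$. Following the pairing gives a closed trail with no two consecutive edges outside $\omega_t$.

The word of this trail represents the identity and has no two equal consecutive letters. By Tits' theorem \cite{Tits}, a non-reduced word in a Coxeter group can be transformed by braid moves into one with two equal consecutive letters. So a braid move applies to our word: it contains ten consecutive letters that alternate between some $s_i$ and $s_{i+1}$. Among the nine inner vertices of this subpath, the first, third, fifth, seventh and ninth carry all five labels. At one of them, both edges of the trail are outside $\omega_t$. This proves the claim.

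Hence $\mu$ is a Gibbs measure for all $n$ and $x$, and there are no finite loops. The vertices with label $0$ form paths that alternate $s_1$ and $s_3$. These never use two consecutive edges of a face. Every other path runs through the labels $4,1,3,2$ periodically, and uses two consecutive edges of a face at label $4$. Automorphisms preserve faces, so this property distinguishes the paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.counter}(b)]
A cubic graph with a cut vertex has a bridge. By transitivity, either $G$ is the $3$-regular tree, or every vertex has exactly one bridge and the other edges form disjoint cycles of a common length $k\ge3$. Contracting these cycles, if there are any, gives a regular tree of degree at least $3$.

Partition the vertices of this tree into bi-infinite lines in the usual automorphism-invariant way: going outwards from a root, complete the number of chosen edges at each vertex to two, uniformly at random. The adjacency graph of the lines is a tree with infinite degrees. Choose one of its two bipartition classes by a fair coin, and erase each line in that class independently with probability $1/2$.

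Use exactly those bridges of $G$ that belong to the remaining lines. Given the bridges, each cycle has two possible states, and we choose them independently with their loop $O(n)$ weights. Modifications cannot change bridges, so the result is an invariant Gibbs measure. The lines of one class are adjacent to erased lines, and the surviving lines of the other class are not. This can be read off the configuration and distinguishes the infinite paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.counter}(c)]
For $m\in\{3,4\}$, let $L_m$ be the Cayley graph of $\Z\times\Z_m$ with generators $\{\pm1\}\times\Z_m$. It consists of layers of $m$ vertices, with consecutive layers completely joined. Let $G$ be the Cayley graph of the free product with respect to the union of these generators. Its maximal $2$-connected subgraphs, the {\bf blocks}, are copies of $L_3$ and $L_4$, arranged in a tree. Each vertex is in one block of each kind. We will put one infinite path in every block. The kind of its block then distinguishes the paths.

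\medskip
{\it One block.} Consider the loop configurations of $L_m$ in which infinitely many gaps between consecutive layers, in both directions, contain exactly one edge. Every gap then contains an odd number of edges, and there is exactly one infinite path. This class is closed under modifications.

Cutting at the gaps with one edge splits the configuration into {\bf pieces}. A piece is described by its number $\ell$ of layers, its inner edges, and its entry and exit vertices. Any pieces can be concatenated. Let $r$ be the number of covered vertices of a piece. There are $m$ pieces with $\ell=1$, each with $r=1$. For $\ell\ge2$ there are at most $C^\ell$ pieces, each with $r\ge3\ell-2$. Here and below, $C$ denotes absolute constants.

For small $y>0$, choose $\lambda\ge my$ such that the weights $y^r\lambda^{-\ell}$ of all pieces add up to $1$. Under this law, a length $\ell\ge2$ has probability at most $(Cy)^\ell$. Let $\nu_{m,y}$ be the stationary concatenation of independent pieces. It is invariant under $\Z\times\Z_m$, and a modification changes its weight by a factor $y$ for each additional covered vertex. The probability $\rho_m(y)$ that a given vertex is covered is continuous in $y$, and tends to $1/m$ as $y\to0$.

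\medskip
{\it Gluing the blocks.} Take small $y_3,y_4$. Write $\rho_m=\rho_m(y_m)$, $\nu_m=\nu_{m,y_m}$ and $\bar m=7-m$. We build a Markov chain indexed by the tree of blocks, a standard source of Gibbs measures on trees \cite[Chapter 12]{Georgii}. Sample a root block from its measure $\nu_m$, and proceed outwards. Suppose that a new block of kind $m$ is attached at $v$. If $v$ is already covered, the new block does not cover it. Otherwise it covers $v$ with probability
\[
q_m=\rho_m/(1-\rho_{\bar m}).
\]
Given this decision, its law is $\nu_m$ conditioned on the state of $v$. Call the resulting measure $\mu$.

On a finite connected family of blocks, $\mu$ has a density with respect to the product of the $\nu_m$. The density has one factor for each shared vertex. The factor is $0$ if both blocks cover the vertex. It is
\[
\frac1{1-\rho_{\bar m}}\ \text{ if only the block of kind $m$ does},\qquad
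\frac{1-\rho_3-\rho_4}{(1-\rho_3)(1-\rho_4)}\ \text{ if neither does}.
\]
This does not involve the root, so $\mu$ is invariant.

Every cycle of $G$ lies in a block, so a modification in $G$ restricts to a modification in each block. By the density formula, it changes the weight by $y_m/z_m$ for each additional vertex covered by a block of kind $m$, where
\[
z_m=\frac{1-\rho_3-\rho_4}{1-\rho_m}.
\]
The number of edges changes by the same amount as the number of covered vertices. So $\mu$ is a Gibbs measure with $n=1$ and edge weight $x$, provided that $y_m=xz_m$ for $m=3,4$. As $y_3,y_4\to0$, we have $(z_3,z_4)\to(5/8,5/9)$. For small $x$, the map $(y_3,y_4)\mapsto(xz_3,xz_4)$ therefore sends $[x/2,x]^2$ into itself. Brouwer's theorem gives a solution, which we fix.

\medskip
{\it Tail triviality.} We generate $\mu$ from independent variables. In a non-root block, number the layers so that the attachment vertex $v$ is in layer $0$. The block gets:
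\begin{itemize}
\item a coin with success probability $q_m$;
\item positioned pieces $Y^0$ and $Y^1$, distributed as the piece containing layer $0$ under $\nu_m$, conditioned on $v$ being vacant and covered, respectively;
\item pieces $Z_i$, $i\ne0$, with the piece law above.
\end{itemize}
Use $Y^1$ if the coin succeeds and the parent block leaves $v$ vacant, and $Y^0$ otherwise. Whenever a piece has to start at a layer $i>0$, or to end at a layer $i<0$, use $Z_i$. The root block is generated in the same way from one unconditioned central piece.

Call a layer $i>0$ {\bf free} if no $Z_j$ with $0<j<i$, started at layer $j$, reaches it. Whatever the central piece is, a new piece starts at every free layer beyond it. If none of the layers $a+1,\dots,a+t$ is free, then $\sum_{0<j<a+t}(\ell(Z_j)-1)\ge t$. For $t>a$ and small $x$, this has probability at most $e^{-t/2}$, by the exponential Markov inequality. So the first free layer beyond $a$ has mean at most $C(1+a)$. The same holds on the left. In particular, resampling one variable almost surely changes finitely many edges in its own block.

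Now compare the configurations of a block built from $Y^0$ and from $Y^1$. If both pieces have length $1$, exactly one vertex other than $v$ changes its state. Each of them has length $\ell\ge2$ with probability at most $(Cx)^\ell$. By the previous paragraph, the expected number of vertices other than $v$ that change state is at most $1+Cx$.

A change of state at $v$ in the parent block matters only if the coin succeeds. Since $(q_3,q_4)\to(4/9,3/8)$ as $x\to0$, the changes spread through the tree of blocks as a branching process with mean offspring at most $(1+Cx)/2<1$. Thus resampling any one variable almost surely changes finitely many edges of $G$. A tail event is then independent of every finite set of the variables, so it is trivial.

Finally, fix an exhaustion $F_k\uparrow E$. By backward martingale convergence and tail triviality, $\P^{\xi,F_k}_{1,x}$ converges to $\mu$ for $\mu$-almost every $\xi$.
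\end{proof}

\subsection{The interchange process}

\begin{proof}[Proof of Theorem~\ref{t.K}]
The clocks are i.i.d., hence ergodic. By Proposition~\ref{p.K} it remains to check transposition tolerance, which is essentially the surgery of \cite{EPT}.

Let $e_1,\dots,e_\ell$ be the edges of a shortest path from $u$ to $v$. Let $t<\beta$ be the time of the last ring on an edge incident to this path, with $t=0$ if there is none. Take $2\ell-1$ independent uniform times in $(t,\beta)$. At these times, in increasing order, add rings on
\[
e_1,\dots,e_{\ell-1},e_\ell,e_{\ell-1},\dots,e_1.
\]
Call the result $\eta'$. The product of these transpositions is $\tau_{uv}$, and no original ring after time $t$ touches the path. So $\pi_{\eta'}=\tau_{uv}\circ\pi_\eta$. Only finitely many clocks have changed. We added a fixed number of points to a Poisson process, with a conditional density, so the law of $\eta'$ is absolutely continuous with respect to that of $\eta$.
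\end{proof}

\end{document}
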